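\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\s}{\mathbf{s}}

\title{On the height of discrete fragmentation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma \cite{Ma} recently found the leading term of the height of Aldous' critical beta-splitting tree. He asked for the second term, and for the orders of growth that occur with other dislocation measures. We answer both questions. For every conservative dislocation measure $\nu$, the height $H_n$ of the tree with $n$ leaves is of order $\Psi(n)=\int\log(1+n(1-s_1))\,\nu(\dd\s)$, and this determines all the possible orders. When $\nu$ is infinite, $H_n$ obeys a law of large numbers if and only if $\Psi$ is slowly varying. For a class of measures that contains the critical beta-splitting one, we prove that $H_n=c_1(\log n)^2-(c_2+o(1))(\log n)^{4/3}$ almost surely, where $c_2$ is expressed through the first zero of the Airy function.
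\end{abstract}

\section{Introduction}

Let $\nu$ be a non-zero measure on the set of sequences $\s=(s_1,s_2,\ldots)$ with $1>s_1\geq s_2\geq\cdots\geq0$ and $\sum_is_i=1$, such that $\int(1-s_1)\nu(\dd\s)<\infty$. Let $\Pi=\{\Pi(t),t\geq0\}$ be the homogeneous fragmentation of $\mathbb N$ with dislocation measure $\nu$ and no erosion, see \cite{BertoinBook}, Chapter 3. Its restriction to $[n]=\{1,\ldots,n\}$ is a Markov chain that starts from a single block, and in which blocks evolve independently. At rate $\nu(\dd\s)$ the elements of a block choose independent colours with law $\s$, and the block is divided according to colour. A block with $k$ elements therefore splits at rate $\lambda(k)$, where
$$\lambda(q)=\int\Big(1-\sum_is_i^q\Big)\nu(\dd\s),\qquad q\geq1.$$
The subsets of $[n]$ that appear as blocks form a tree with root $[n]$ and $n$ leaves. Its height $H_n$ is the largest number of splits undergone by an element of $[n]$, and it is non-decreasing in $n$. Examples of such trees are the Yule tree, the uniform binary tree, and the whole beta-splitting family of Aldous \cite{Aldous}.

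Two regimes have long been understood. If $\nu$ is finite the tree is a relative of tries and split trees, whose height is logarithmic \cite{Pittel,Devroye}. If
$$\overline\nu(x):=\nu(1-s_1>1/x)$$
is regularly varying with index in $]0,1[$, then the tree divided by $\overline\nu(n)$ converges to a self-similar continuum tree. This is due to Haas, Miermont, Pitman and Winkel \cite{HMPW}, see also \cite{HM}. The critical beta-splitting tree, for which $\overline\nu(x)\sim\log x$, lies between these regimes. After the work of Aldous \cite{Aldous} and Aldous and Pittel \cite{AP}, Ma \cite{Ma} identified the leading term of its height, a constant multiple of $(\log n)^2$. He then posed two problems. The first is to decide which dislocation measures give logarithmic, squared-logarithmic or polynomial growth, and which other scales can occur. The second (Open Problem 1.2 in \cite{Ma}) concerns the second order asymptotics in the critical beta-splitting case. Our purpose is to solve both.

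Define
$$\Psi(x)=\int\log\big(1+x(1-s_1)\big)\,\nu(\dd\s),\qquad x\geq0.$$
We write $f\asymp g$ when $f/g$ is bounded away from $0$ and $\infty$ for large values of the argument. Our first result needs no regularity or moment assumption.

\begin{theorem}\label{th1}
For every $\nu$ we have $\E(H_n)\asymp\Psi(n)$ and
$$0<\liminf_{n\to\infty}\frac{H_n}{\Psi(n)}\leq\limsup_{n\to\infty}\frac{H_n}{\Psi(n)}<\infty\qquad\text{a.s.}$$
\end{theorem}

The answer to the first problem can be read from it.

\begin{corollary}\label{cor1}
\begin{itemize}
\item[(a)] $\E(H_n)\asymp\log n$ if and only if $\nu$ is finite.
\item[(b)] For $\kappa>0$, $\E(H_n)\asymp(\log n)^{1+\kappa}$ if and only if $\overline\nu(x)\asymp(\log x)^\kappa$.
\item[(c)] For $\alpha\in]0,1[$, $\E(H_n)\asymp n^\alpha$ if and only if $\overline\nu(x)\asymp x^\alpha$.
\item[(d)] A sequence $(g_n)$ satisfies $g_n\asymp\E(H_n)$ for some $\nu$ if and only if $g_n\asymp\int_1^nf(x)\dd x/x$ for some positive non-decreasing function $f$ such that $f(x)/x$ is non-increasing and tends to $0$. The measure $\nu$ can then be taken binary.
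\end{itemize}
\end{corollary}

To describe the constants, note that $\lambda$ is increasing and strictly concave, that $\lambda(1)=0$, and that $\lambda(q)=o(q)$ at infinity. So $\lambda(q)/q$ has a unique maximiser $\theta>1$, and we put
$$v=\lambda(\theta)/\theta=\lambda'(\theta).$$
This is the exponential rate of decay of the largest fragment \cite{Bertoin03}.

\begin{theorem}\label{th2}
Assume that $\nu$ is infinite. The following are equivalent:
\begin{itemize}
\item[(i)] $\Psi$ is slowly varying at infinity.
\item[(ii)] $H_n/\Psi(n)\to1/v$ almost surely and in $L^1$.
\item[(iii)] There are constants $b_n>0$ such that $H_n/b_n\to1$ in probability.
\end{itemize}
\end{theorem}

The idea behind these results has a parallel in the work of Caballero and Rivero \cite{CR}. They studied the clock in Lamperti's transformation in a situation where normalisation by powers degenerates. They showed that on a logarithmic scale the clock can be traded for a first passage time of the underlying subordinator. Here the number of splits along a line of descent is close to the Lamperti-type clock $\int\lambda(N_t)\dd t$, where $N_t$ is the size of the block. This clock is a mixture of the times at which $\log(n/N_t)$ passes given levels, see (\ref{passage}) below. Passage times can be estimated simultaneously for all lines of descent, and no scaling limit of the tree is needed.

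For one tagged line, the approximation by such a clock is familiar from regenerative compositions \cite{GPY,BG}. The comparison of block sizes with fragment masses, and the role of the largest fragment, appear in \cite{Ma} for the critical beta-splitting tree.

We turn to the second problem. Let $-a_1=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. Multiplying $\nu$ by a constant does not change the tree, so the coefficient of $\log q$ below is only a normalisation.

\begin{theorem}\label{th3}
Assume that $\lambda(q)=\log q+o((\log q)^{1/3})$ as $q\to\infty$. Then, almost surely,
$$H_n=\frac{(\log n)^2}{2v}-\frac{3a_1}{4}\left(\frac{|\lambda''(\theta)|}{2\theta v^4}\right)^{1/3}(\log n)^{4/3}+o\big((\log n)^{4/3}\big).$$
\end{theorem}

For the critical beta-splitting tree the two constants are approximately $0.976$ and $1.61$, see Example \ref{ex1}. The exponent $4/3$ appears because no line of descent stays close to the largest fragment at all times. To quantify this, denote by $|B|$ the mass (asymptotic frequency) of a block $B\in\Pi(t)$, and by $B_r$ its ancestor at time $r\leq t$. Put
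$$V(B)=-\theta\log|B|-t\lambda(\theta),\qquad\sigma^2=-\theta^2\lambda''(\theta),\qquad\mu=a_1(\sigma^2/2)^{1/3}.$$

\begin{proposition}\label{prop1}
For every $\nu$, as $m\to\infty$ through the integers,
$$m^{-4/3}\min_{B\in\Pi(m)}\sum_{j=1}^mV(B_j)\longrightarrow\frac{3\mu}4\qquad\text{a.s.}$$
\end{proposition}

\begin{remark}
The sum in Proposition \ref{prop1} is the final position in a branching random walk whose steps are multiplied by a decreasing weight. The slowdown of such walks was discovered by Fang and Zeitouni \cite{FZ}, and its Airy constant was obtained by Maillard and Zeitouni \cite{MZ} and Mallein \cite{Mallein}. The mechanism in Proposition \ref{prop1} is theirs. We give a direct proof because our weight vanishes at the final time and we want almost sure convergence.
\end{remark}

Sections 2 to 5 each contain one proof. Corollary \ref{cor1} and some examples are treated in Section 6, and the last section compares the height with the depth of a given leaf.

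\section{Proof of Theorem \ref{th1}}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. Masses are only considered at integer times. We use two facts from \cite{BertoinBook}, Sections 3.1 and 3.2.
\begin{itemize}
\item At a fixed time the masses are positive and add up to $1$. Given the past, the blocks evolve independently, and the masses of the descendants of $B$, divided by $|B|$, evolve as the masses of $\Pi$.
\item The block containing a given integer has mass $e^{-\xi_t}$, where $\xi$ is a driftless subordinator with Laplace exponent $\lambda(1+\cdot)$. The other integers $i$ leave this block at the times at which $\xi$ passes above $\mathbf e_i$, where the $\mathbf e_i$ are standard exponential variables, independent of each other and of $\xi$.
\end{itemize}

Fix $n$ and let $N(B)=\mathrm{Card}(B\cap[n])$. For $q\geq1$, let $\P^q$ be the law under which $\xi$ has Laplace exponent $\lambda(q+\cdot)-\lambda(q)$, the $\mathbf e_i$ being unchanged. Let $G(B)$ be a non-negative functional of the sizes $N(B_r)$ and the masses $|B_j|$ of the ancestors of $B\in\Pi(t)$. Then
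\begin{equation}\label{mto}
\E\sum_{B\in\Pi(t)}|B|^qG(B)=e^{-t\lambda(q)}\,\E^q(G),
\end{equation}
where on the right the sizes are $N_r=\mathrm{Card}\{i\leq n:\mathbf e_i>\xi_r\}$ and the masses are $e^{-\xi_j}$. For $q=1$ this follows by averaging the second fact over the tagged integers $n+1,n+2,\ldots$ The general case is an exponential change of measure.

For $B\in\Pi(t)$ and $r\leq t$, let $K_r(B)$ be the number of jumps of $N(B_\cdot)$ in $[0,r]$. With $\lambda(0):=0$, define
$$A_r(B)=\int_0^r\lambda(N(B_y))\,\dd y,\qquad D_r(B)=K_r(B)-A_r(B).$$
Choose an element of $[n]$ that stays longest in the ancestors of $B$. Every jump of $N(B_\cdot)$, except possibly a last jump to $0$, is a split undergone by this element. Also, an element of $B$ undergoes at most $N(B)$ splits after time $t$. Hence
\begin{equation}\label{sandwich}
\max_{B\in\Pi(t)}K_t(B)-1\leq H_n\leq\max_{B\in\Pi(t)}\big(K_t(B)+N(B)\big).
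\end{equation}

Let $L(k)$ be the time at which $N(B_\cdot)$ passes below $k$, or $t$ if it has not done so by time $t$. The identity on which the proof rests is
\begin{equation}\label{passage}
A_t(B)=\sum_{k=2}^n\big(\lambda(k)-\lambda(k-1)\big)L(k).
\end{equation}
We will see that at best $L(k)$ is close to $v^{-1}\log(n/k)$. This leads to the function
$$\Lambda(x)=\sum_{k\geq2}\big(\lambda(k)-\lambda(k-1)\big)\log^+(x/k)=\int_1^x\lambda(\lfloor y\rfloor)\frac{\dd y}y,\qquad x\geq1.$$

Write $u=1-s_1$ and
$$h(x)=x\Psi'(x)=\int\frac{xu}{1+xu}\,\nu(\dd\s).$$
Both $h$ and $\Psi$ are increasing and concave, they vanish at $0$, and $h\leq\Psi$. Moreover $\Psi(x)/\log x$ tends to the total mass of $\nu$, finite or not.

\begin{lemma}\label{lem1}
We have $\lambda(\lfloor x\rfloor)\asymp h(x)$, $\Lambda\asymp\Psi$ and $\Lambda-\Psi=O(h)$. The function $\Psi$ is slowly varying if and only if $h=o(\Psi)$.
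\end{lemma}

\begin{proof}
Since $s_2\leq1/2$, we have $\sum_{i\geq2}s_i^k\leq2^{1-k}u$. So for $k\geq2$ the quantity $1-\sum_is_i^k$ lies between $\frac12(1-(1-u)^k)$ and $1-(1-u)^k$. It is therefore within constant factors of $1\wedge ku$. This proves the first estimate, and the second follows by integration.

By the same bound, $\int_1^x(1-\sum_is_i^{\lfloor y\rfloor})\dd y/y$ differs by at most $2u$ from
$$J=\int_1^x\big(1-(1-u)^{\lfloor y\rfloor}\big)\frac{\dd y}y.$$
If $xu\leq1$, both $J$ and $\log(1+xu)$ belong to $[0,xu]$. If $xu>1$, the interval $[1,1/u]$ contributes at most $1$ to $J$, and $\int_{1/u}^x(1-u)^{\lfloor y\rfloor}\dd y/y\leq1$. Thus $|J-\log(xu)|\leq1$. In both cases the total error is at most $4(1\wedge xu)$, which gives the third estimate.

The last assertion follows from $h(x)\log2\leq\Psi(2x)-\Psi(x)\leq h(x)$.
\end{proof}

The next lemma compares sizes with masses, and numbers of splits with clocks.

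\begin{lemma}\label{lem2}
For $n\geq5$ and $\eta\in]0,1]$ there is an event $\mathcal G_n(\eta)$ of probability at least $1-Cn^{-2}$, with $C$ depending only on $\nu$, on which the following holds. For all integers $t\geq0$, all $B\in\Pi(t)$ and all integers $r\leq t\wedge n$,
\begin{gather}
\tfrac12n|B|-4\log n\leq N(B)\leq2n|B|+4\log n,\label{size}\\
|D_t(B)-D_r(B)|\leq\eta\big(A_t(B)-A_r(B)\big)+5\eta^{-1}\log n.\label{noise}
\end{gather}
\end{lemma}

\begin{proof}
Let $X$ be binomial with mean $x$, and let $k=4\log n>6$. Markov's inequality applied to $e^{\pm X}$ shows that $\P(X>2x+k)$ and $\P(X<x/2-k)$ are at most $e^{-k}$. If $x<1$, the second probability vanishes and the first is at most $x^{\lceil k\rceil}/\lceil k\rceil!\leq x^2e^{-k}$. In all cases their sum is at most $2x^2n^{-4}$. Given $\xi$, the variable $N_t$ is binomial with mean $ne^{-\xi_t}$. So by (\ref{mto}) the expected number of blocks of $\Pi(t)$ that violate (\ref{size}) is at most $2n^{-2}e^{-t\lambda(2)}$. This is summable in $t$.

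Next, follow the block of a given $i\in[n]$. Its number of splits $K$ is a counting process with compensator $A$. Hence
$$\exp\big\{\pm\eta(K_t-K_r)-(e^{\pm\eta}-1)(A_t-A_r)\big\},\qquad t\geq r,$$
are martingales, and each of them ever exceeds $n^4$ with probability at most $n^{-4}$. Take the union over $i\leq n$, $r\leq n$ and both signs, and use $e^{\pm\eta}-1\mp\eta\leq\eta^2$. We obtain (\ref{noise}), with $4$ in place of $5$, for the blocks of the elements of $[n]$ and all real $t\geq r$.

For an arbitrary block $B$, the processes $K(B)$ and $A(B)$ coincide with those of an element of $[n]$ until $N(B_\cdot)$ vanishes. At that time $K(B)$ makes one jump, and afterwards both are constant. This adds at most $1$ to the bound.
\end{proof}

By (\ref{mto}) and the branching property, $\sum_{B\in\Pi(j)}e^{-V(B)}$, $j=0,1,\ldots$, is a martingale with mean $1$. Its supremum $W\geq1$ satisfies $\P(W>x)\leq1/x$, so that $\E(W^{1/\theta})<\infty$. For all $j$ and all $B\in\Pi(j)$,
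\begin{equation}\label{envelope}
V(B)\geq-\log W,\qquad\text{that is,}\qquad|B|\leq W^{1/\theta}e^{-vj}.
\end{equation}
In the other direction we use the classical embedded Galton--Watson argument, see \cite{Biggins}.

\begin{lemma}\label{lem3}
Let $v'>v$. There are an integer $p\geq1$ and a constant $c_0>0$ such that, almost surely:
\begin{itemize}
\item[(a)] there are nested blocks $B_j\in\Pi(j)$, $j\geq0$, with $e^{-v'p}\leq|B_{j+p}|/|B_j|\leq1/16$ for all large multiples $j$ of $p$;
\item[(b)] for all large multiples $j$ of $p$, at least $e^{c_0j}$ blocks of $\Pi(j)$ have mass at least $e^{-2v'j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $q\in]1,\theta[$ with $\lambda'(q)<v'$. Since $q\lambda'(q)>\lambda(q)$, there is $\varepsilon>0$ with $\lambda'(q)+\varepsilon\leq v'$ and $q(\lambda'(q)-\varepsilon)>\lambda(q)$. By (\ref{mto}), the mean number of blocks $B\in\Pi(p)$ with $|p^{-1}\log|B|+\lambda'(q)|\leq\varepsilon$ is
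$$\E^q\big(e^{q\xi_p-p\lambda(q)};\ |\xi_p/p-\lambda'(q)|\leq\varepsilon\big).$$
This tends to infinity with $p$, by the law of large numbers.

So for some $p$ the mean number of blocks of $\Pi(p)$ with mass in $[e^{-v'p},1/16]$ exceeds $1$. Starting from any block, keep every $p$ units of time the descendants whose relative mass lies in this interval. This defines a supercritical Galton--Watson process with bounded offspring. The number of blocks of $\Pi(j)$ tends to infinity by (\ref{envelope}), so almost surely the process started from some block survives. An infinite line in it gives (a). On survival the population grows geometrically, at the rate given by the mean offspring, and this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We work on $\mathcal G_n(\eta)$ with $n$ large. For fixed $\eta$, these events almost surely occur for all large $n$.

We start with the upper bound. Put $\gamma_1=4e^vW^{1/\theta}$. For $8\log n\leq k\leq n$, let $j(k)$ be the first integer larger than $v^{-1}\log(4W^{1/\theta}n/k)$, so that $j(k)\leq v^{-1}\log(\gamma_1n/k)$. By (\ref{size}) and (\ref{envelope}), all the sizes at time $j(k)$ are smaller than $k$.

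Take $t=j(8\log n)$ and $B\in\Pi(t)$. Then $L(k)\leq v^{-1}\log(\gamma_1n/k)$ for all $2\leq k\leq n$: use $L(k)\leq j(k)$ if $k\geq8\log n$, and $L(k)\leq t$ otherwise. So (\ref{passage}) yields $A_t(B)\leq\Lambda(\gamma_1n)/v$. By (\ref{sandwich}) and (\ref{noise}),
\begin{equation}\label{upper}
H_n\leq\frac{1+\eta}v\Lambda(\gamma_1n)+13\eta^{-1}\log n.
\end{equation}
Take $\eta=1$, and use Lemma \ref{lem1}, the concavity of $\Psi$ and the bound $H_n\leq n$. For large $n$ we get
\begin{equation}\label{dom}
H_n\leq CW^{1/\theta}\Psi(n)+n\mathbf 1_{\mathcal G_n(1)^c}.
\end{equation}
This proves the upper bounds, both almost sure and in mean.

For the lower bound, take $v'>v$ and the blocks $B_j$ of Lemma \ref{lem3}(a). There is a random $\gamma\in]0,1]$ with $|B_j|\geq\gamma e^{-v'j}$ for all $j$. Put $\gamma_2=\gamma e^{-v'}/4$ and $k_0=\lceil4\log n\rceil$.

If $k\geq k_0$ and $\gamma ne^{-v'j}\geq4k$, then $N(B_j)\geq k$ by (\ref{size}). So the block $B_t$, for $t$ large, satisfies $v'L(k)\geq\log^+(\gamma_2n/k)$ when $k_0\leq k\leq n$. For $k<k_0$,
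$$v'L(k)\geq v'L(k_0)\geq\log^+(\gamma_2n/k)-\log(k_0/k).$$
By (\ref{passage}), $v'A_t(B_t)\geq\Lambda(\gamma_2n)-\Lambda(k_0)$, and $\Lambda(k_0)\leq C\log n$. Therefore
\begin{equation}\label{lower}
H_n\geq\frac{1-\eta}{v'}\Lambda(\gamma_2n)-C\eta^{-1}\log n.
\end{equation}
If $\nu$ is infinite then $\log n=o(\Psi(n))$, and (\ref{lower}) with $\eta=1/2$ gives $\liminf H_n/\Psi(n)>0$.

If $\nu$ is finite then $\Psi(n)\asymp\log n$, and we argue directly. Let $j$ be a multiple of $p$ for which Lemma \ref{lem3}(a) applies and $n|B_j|\geq32\log n$. By (\ref{size}),
$$N(B_{j+p})\leq\tfrac14n|B_j|<\tfrac38n|B_j|\leq N(B_j).$$
There are at least $(1-o(1))\log n/(v'p)$ such values of $j$, and each gives a jump. So $\liminf H_n/\log n>0$ by (\ref{sandwich}).

In both cases Fatou's lemma gives the lower bound on $\E(H_n)$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Assume (i). By Lemma \ref{lem1}, $\Lambda(\gamma n)\sim\Psi(\gamma n)\sim\Psi(n)$ for every $\gamma>0$. Since $\nu$ is infinite, $\log n=o(\Psi(n))$. So (\ref{upper}) and (\ref{lower}) show that almost surely all the limit points of $H_n/\Psi(n)$ lie in $[(1-\eta)/v',(1+\eta)/v]$. Let $\eta\downarrow0$ and $v'\downarrow v$ along sequences. Convergence in $L^1$ follows from (\ref{dom}). Thus (i) implies (ii), which plainly implies (iii).

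Now assume (iii). Theorem \ref{th1} forces $b_n=O(\Psi(n))$, so there is $C_1$ such that
\begin{equation}\label{tight}
\P\big(H_n>C_1\Psi(n)\big)\to0.
\end{equation}
Suppose that (i) fails. By Lemma \ref{lem1} there is $\delta>0$ such that $h(n)\geq\delta\Psi(n)$ for infinitely many integers $n$.

For an integer $t\geq1$, let $\mathcal E_t$ be the event that some $B\in\Pi(t)$ has mass at least $1/2$. This event has positive probability. Otherwise we would have $e^{-t\lambda(q)}=\E\sum_{B\in\Pi(t)}|B|^q\leq2^{1-q}$ for all $q\geq1$, contrary to $\lambda(q)=o(q)$.

On $\mathcal E_t\cap\mathcal G_n(1/2)$, for $n$ large, this block has $N(B)\geq n/5$. Hence $A_t(B)\geq t\lambda(\lceil n/5\rceil)\geq c\,t\,h(n)$, where $c$ does not depend on $t$. By (\ref{sandwich}) and (\ref{noise}), along our sequence of integers,
$$H_n\geq\tfrac12c\,t\,\delta\,\Psi(n)-11\log n$$
with probability at least $\P(\mathcal E_t)-o(1)$. For $t$ large this contradicts (\ref{tight}).\qed

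\section{Proof of Proposition \ref{prop1}}

Under $\P^\theta$, the sequence $S_j=\theta\xi_j-j\lambda(\theta)$ is a centred random walk with variance $\sigma^2$. Formula (\ref{mto}) reads
\begin{equation}\label{mto2}
\E\sum_{B\in\Pi(j)}e^{-V(B)}G\big(V(B_1),\ldots,V(B_j)\big)=\E^\theta\big(G(S_1,\ldots,S_j)\big).
\end{equation}

Let $b$ be a Brownian motion with variance $\sigma^2$ started at $0$. For $x>0$ put
$$P_Tg(x)=\E\Big(e^{-\int_0^T(x+b_t)\dd t}g(x+b_T);\ x+b_t>0\text{ for all }t\leq T\Big).$$
By the Feynman--Kac formula, this is the semigroup of $\frac{\sigma^2}2\frac{\dd^2}{\dd x^2}-x$ on $L^2(]0,\infty[)$ with Dirichlet condition at $0$. This self-adjoint operator has discrete simple spectrum. Its largest eigenvalue is $-\mu$, with a positive normalised eigenfunction $\varphi$ proportional to $\mathrm{Ai}((2/\sigma^2)^{1/3}x-a_1)$.

The operator $P_1$ maps bounded functions into $L^2$, because $P_11(x)\leq Ce^{-x}$. It maps $L^2$ boundedly into $L^\infty$, because its kernel is dominated by the heat kernel. Hence, for bounded $g$,
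\begin{equation}\label{airy}
e^{\mu T}P_Tg\longrightarrow\langle g,\varphi\rangle\varphi\qquad\text{uniformly, as }T\to\infty.
\end{equation}

We need two lemmas, one for each bound.

\begin{lemma}\label{lem4}
Let
$$Z(M,\beta)=\E^\theta\exp\Big\{-\beta\sum_{j=1}^M\big(S_j-\min_{1\leq i\leq M}S_i\big)\Big\}.$$
If $\beta\to0$ and $M\beta^{2/3}\to\infty$, then $-\log Z(M,\beta)\geq(\mu-o(1))M\beta^{2/3}$.
\end{lemma}

\begin{proof}
The minimum over an interval is at most the minimum over any subinterval. So $Z(M+M',\beta)\leq Z(M,\beta)Z(M',\beta)$, and also $Z\leq1$. By Donsker's theorem, as $\beta\to0$,
$$Z(\lceil T\beta^{-2/3}\rceil,\beta)\to Z_\infty(T):=\E\exp\Big\{-\int_0^T\big(b_t-\min_{[0,T]}b\big)\dd t\Big\}.$$
It is thus enough to show that $\limsup_{T\to\infty}T^{-1}\log Z_\infty(T)\leq-\mu$.

Fix $\delta>0$. If $\min b\in]-(k+1)\delta,-k\delta]$ and $x=(k+1)\delta$, then $x+b>0$ on $[0,T]$ and $b-\min b\geq x+b-\delta$. Summing over $k$,
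$$Z_\infty(T)\leq\P\big(\min_{[0,T]}b\leq-T^2\big)+(1+T^2/\delta)\,e^{\delta T}\|P_T1\|_\infty.$$
The first term is at most $2e^{-T^3/2\sigma^2}$. We conclude by (\ref{airy}), letting $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem5}
Fix $\delta\in]0,1[$ and put $r=\lceil(1+\delta)m\rceil$. For $m$ large there is an integer $t\in[m,r]$ such that, with probability at least $\exp(-2\delta m^{1/3})$, some $B\in\Pi(t)$ satisfies
\begin{equation}\label{goodline}
\sum_{j=1}^tV(B_j)+(r-t)V(B)\leq\big(\tfrac34\mu+4\delta\big)r^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
We apply the second moment method to weighted lines of descent. Each line is kept above a barrier that rises by the logarithm of its own weight.

\emph{Step 1: one time window.} By (\ref{airy}) we can fix $T$ such that $P_T\mathbf 1_{[\delta,2\delta]}\geq3e^{-(\mu+\delta)T}$ on $[\delta/2,3\delta]$. We then fix $R$ so large that the same bound holds, with $2$ in place of $3$, when $x+b$ is also required to stay below $R$.

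Let $r_0=r$, $r_{k+1}=r_k-\lceil Tr_k^{2/3}\rceil$ and $t_k=r-r_k$. Let $J$ be the first $k$ with $t_k\geq m$, and put $t=t_J$. For $m$ large, $r_J\geq\delta m/2$.

For $k<J$, consider a sequence $(y_j)$ indexed by $1\leq j\leq t_{k+1}-t_k$. Define $F_k(y)=\exp(-\sum_jy_j/r_{k+1})$ if all the terms lie in $]0,Rr_k^{1/3}[$ and the last one lies in $[\delta r_k^{1/3},2\delta r_k^{1/3}]$. Put $F_k(y)=0$ otherwise. By Donsker's theorem and compactness, for $m$ large,
\begin{equation}\label{norm}
e^{-(\mu+\delta)T}\leq\zeta_k(x):=\E^\theta\big(F_k(xr_k^{1/3}+S_\cdot)\big)\leq1
\end{equation}
for all $k<J$ and all $x\in[\delta/2,3\delta]$.

\emph{Step 2: the weight.} Given a path $(z_j)_{0\leq j\leq t}$ with $z_0=0$, put $f_0=-\delta r^{1/3}$ and define recursively
$$x_k=\frac{z_{t_k}-f_k}{r_k^{1/3}},\qquad q_k=\frac{F_k(z_{t_k+\cdot}-f_k)}{\zeta_k(x_k)},\qquad f_{k+1}=f_k+\log q_k.$$
If $q_k=0$ we stop and set all later $q$'s equal to $0$. Write $Y_k=\sum_{t_k<j\leq t_{k+1}}(z_j-f_k)$. When $q_k>0$, (\ref{norm}) gives
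\begin{equation}\label{shift}
-2RT\leq f_{k+1}-f_k\leq(\mu+\delta)T-Y_k/r_{k+1},\qquad Y_k\geq0.
\end{equation}
The barrier thus moves by a bounded amount, while $r_{k+1}/r_k\to1$ uniformly. So for $m$ large $x_{k+1}\in[\delta/2,3\delta]$, and the recursion is well defined.

Let $Q=q_0\cdots q_{J-1}$. When the path is $S$, each factor has conditional mean $1$ on the event that the previous factors are positive. So $\E^\theta(Q)=1$.

If $Q>0$, summation by parts and (\ref{shift}) yield
\begin{align*}
\sum_{j=1}^tz_j&=\sum_{k<J}\big((r_k-r_{k+1})f_k+Y_k\big)\\
&=r_0f_0-r_Jf_J+\sum_{k<J}\big(r_{k+1}(f_{k+1}-f_k)+Y_k\big)\\
&\leq-r_Jf_J+(\mu+\delta)\sum_{k<J}Tr_{k+1}.
\end{align*}
Now $Tr_{k+1}\leq(r_k-r_{k+1})r_{k+1}^{1/3}$, so the last sum is at most $\frac34r^{4/3}$. Moreover $-f_J\leq-z_t+3\delta r_J^{1/3}$ and $r_J=r-t$. Hence (\ref{goodline}) holds for every block $B\in\Pi(t)$ whose path $(V(B_j))$ has $Q>0$.

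\emph{Step 3: the second moment.} Let $Q_j(z_1,\ldots,z_j)$ be obtained from $Q$ by integrating out the steps after time $j$ under $\P^\theta$. By (\ref{mto2}) and the branching property,
$$X_j=\sum_{B\in\Pi(j)}e^{-V(B)}Q_j(B),\qquad0\leq j\leq t,$$
is a martingale with $X_0=1$. Given the past at time $j$, $X_{j+1}$ is a sum of independent terms $X(B)$, $B\in\Pi(j)$. Here $X(B)$ is the contribution of the children of $B$, and its conditional mean is $e^{-V(B)}Q_j(B)$.

Let $t_k\leq j<t_{k+1}$. If $Q_j(B)=0$ then $X(B)=0$ a.s. Otherwise $V(B)>f_k$. In that case each child $B'$ of $B$ has
$$Q_{j+1}(B')\leq q_0\cdots q_{k-1}e^{(\mu+\delta)T}=e^{f_k-f_0+(\mu+\delta)T}.$$
Also $\sum_{B'}e^{-V(B')}\leq e^{\lambda(\theta)-V(B)}$, since $\theta>1$ and the masses of the children add up to $|B|$. Therefore
$$X(B)\leq\Gamma:=e^{\lambda(\theta)+(\mu+\delta)T-f_0}.$$
The conditional variance of $X_{j+1}$ is then at most $\Gamma X_j$, whence $\E(X_t^2)\leq1+t\Gamma$. Finally, for $m$ large,
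$$\P(X_t>0)\geq(1+t\Gamma)^{-1}\geq\exp(-2\delta m^{1/3}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
We begin with the lower bound. Fix an integer $J\geq2$. By (\ref{envelope}) it is enough to consider $m=JM$ with $M\to\infty$. Cut $\{1,\ldots,m\}$ into consecutive windows $I_1,\ldots,I_J$ of length $M$. Along a line of descent put
$$g_k=\min_{j\in I_k}V(B_j),\qquad Y_k=\sum_{j\in I_k}\big(V(B_j)-g_k\big),$$
and for $k<J$ let $\beta_k=1/((J-k)M)$. For $j\in I_k$, (\ref{mto2}) gives
$$\E\sum_{B\in\Pi(j)}\exp\Big\{-V(B)-\sum_{i<k}\beta_iY_i\Big\}=\prod_{i<k}Z(M,\beta_i).$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely for $M$ large, none of these $m$ sums exceeds $M^3$ times its mean. Apply this at the time in $I_k$ where the minimum $g_k$ is attained. We get, for all lines and all $k$,
$$g_k\geq-\sum_{i<k}\big(\log Z(M,\beta_i)+\beta_iY_i\big)-3\log M.$$
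Insert this in $\sum_{j\leq m}V(B_j)=\sum_k(Mg_k+Y_k)$. By the choice of $\beta_i$, the terms $Y_i$ with $i<J$ cancel, and $Y_J\geq0$. With Lemma \ref{lem4},
\begin{align*}
\sum_{j=1}^mV(B_j)&\geq-\sum_{i<J}\beta_i^{-1}\log Z(M,\beta_i)-3m\log M\\
&\geq(\mu-o(1))M^{4/3}\sum_{i=1}^{J-1}i^{1/3}\ \geq\ \big(\tfrac34\mu-o(1)\big)\big((1-1/J)m\big)^{4/3}.
\end{align*}
Let $J\to\infty$.

For the upper bound, take $p$ and $c_0$ from Lemma \ref{lem3} with $v'=2v$, and fix $\delta\in]0,1[$. Let $j_0$ be the first multiple of $p$ with $c_0j_0\geq3\delta m^{1/3}$. Almost surely, for $m$ large, at least $\exp(3\delta m^{1/3})$ blocks of $\Pi(j_0)$ have mass at least $e^{-4vj_0}$.

Apply Lemma \ref{lem5} to the descendants of each of them. When there are that many blocks, the conditional probability that all the trials fail is at most $\exp(-e^{\delta m^{1/3}})$, which is summable. So almost surely, for $m$ large, there is $B\in\Pi(j_0+t)$ with the following two properties. First, $V(B_j)\leq4\theta vj_0$ for $j\leq j_0$. Second, the increments $V(B_{j_0+j})-V(B_{j_0})$ satisfy (\ref{goodline}). Thus
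$$\sum_{j=1}^{j_0+t}V(B_j)+(r-t)V(B)\leq\big(\tfrac34\mu+4\delta\big)r^{4/3}+4\theta vj_0(j_0+r).$$
By (\ref{envelope}), the left side is at least $\sum_{j\leq m}V(B_j)-(j_0+r)\log W$. The right side is at most $(\frac34\mu+C\delta)m^{4/3}$ for $m$ large, with $C$ independent of $\delta$. Let $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Since $H_n$ is monotone, it is enough to take $n=\lceil e^{vm}\rceil$ with $m$ an integer, and to prove that
\begin{equation}\label{goal}
H_n=\frac{vm^2}2-\frac{3\mu}{4\theta}m^{4/3}+o(m^{4/3})\qquad\text{a.s.}
\end{equation}
Indeed, the first two terms change by $O(m)$ between $m$ and $m+1$, and substituting $m=v^{-1}\log n$ gives the stated constants.

The bound (\ref{noise}) alone leaves an error of order $m^{3/2}$, which is too large. The following lemma improves it for blocks of nearly maximal mass, of which there are few.

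\begin{lemma}\label{lem6}
There is a constant $C$ such that almost surely, for $m$ large, for all integers $t\leq m$ and all $B\in\Pi(t)$,
$$|D_t(B)|\leq m^{3/4}\big(V(B)+Cm^{1/2}\big).$$
\end{lemma}

\begin{proof}
Under $\P^\theta$, by the lack of memory of the $\mathbf e_i$, the process $N$ is a Markov chain. It jumps from $k$ at rate $\rho(k)=\lambda(\theta+k)-\lambda(\theta)$, the Laplace exponent of $\xi$ at $k$. By concavity $\rho-\lambda$ is bounded on the non-negative integers. In particular $\rho(n)=O(m)$.

For $|\eta|\leq1$, the variable $\exp\{\eta K_t-(e^\eta-1)\int_0^t\rho(N_y)\dd y\}$ has mean $1$ under $\P^\theta$. So by (\ref{mto}), for $\eta=\pm m^{-3/4}$,
$$\E\sum_{B\in\Pi(t)}e^{-V(B)+\eta D_t(B)}=\E^\theta\big(e^{\eta D_t}\big)\leq\exp\{\eta^2m\rho(n)+C|\eta|m\}\leq e^{Cm^{1/2}}.$$
The probability that one of these $2(m+1)$ sums exceeds $e^{(C+1)m^{1/2}}$ is at most $2(m+1)e^{-m^{1/2}}$. This is summable in $m$.
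\end{proof}

\begin{proof}[Proof of (\ref{goal})]
Almost surely, for $m$ large, the events $\mathcal G_n(m^{-1/2})$ and $\mathcal G_n(m^{-3/10})$ both occur. The estimates below are uniform in $B\in\Pi(m)$, and their constants may be random.

By (\ref{size}) and (\ref{envelope}), $N(B)=O(m)$. So (\ref{sandwich}) gives
\begin{equation}\label{reduce}
H_n=\max_{B\in\Pi(m)}K_m(B)+O(m).
\end{equation}

We first evaluate the clock. By (\ref{size}), $\log^+N(B_j)=\log^+(n|B_j|)+O(\log m)$. Our assumption on $\lambda$ then gives, for integers $j\leq m$,
\begin{equation}\label{rate}
\lambda(N(B_j))=\big(v(m-j)-V(B_j)/\theta\big)^++o(m^{1/3}).
\end{equation}
By monotonicity, $A_m(B)$ differs from $\sum_{j=1}^m\lambda(N(B_j))$ by at most $\lambda(n)=O(m)$. Hence
\begin{equation}\label{clock}
A_m(B)=\frac{vm^2}2-\frac{I(B)}\theta+o(m^{4/3}),
\end{equation}
where
$$I(B):=\sum_{j=1}^m\min\{V(B_j),\theta v(m-j)\}.$$
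Every term of $I(B)$ is at least $-\log W$. The inequality $V(B_j)\geq\theta v(m-j)$ means $|B_j|\leq e^{-vm}$, so once it holds it keeps holding. Put $w=\lfloor m^{4/5}\rfloor$ and distinguish two cases.

\emph{Case 1: $|B_{m-w}|\leq e^{-vm}$.} Then
$$I(B)\geq\theta vw(w-1)/2-m\log W\geq cm^{8/5}.$$
As $A_m(B)=O(m^2)$, (\ref{noise}) with $\eta=m^{-1/2}$ gives $D_m(B)=O(m^{3/2})$. So $K_m(B)\leq vm^2/2-cm^{8/5}$.

\emph{Case 2: $|B_{m-w}|>e^{-vm}$.} The first $m-w$ terms of $I(B)$ are then the $V(B_j)$. By Proposition \ref{prop1},
\begin{equation}\label{Ilow}
I(B)\geq\big(\tfrac34\mu-o(1)\big)m^{4/3}.
\end{equation}
Moreover there is an integer $t\in]m-2w,m-w]$ with $wV(B_t)\leq I(B)+m\log W$. Lemma \ref{lem6} gives
$$|D_t(B)|\leq Cm^{-1/20}I(B)+Cm^{5/4}.$$
By (\ref{rate}) and (\ref{envelope}), $A_m(B)-A_t(B)\leq2w\lambda(N(B_t))=O(w^2)$. So (\ref{noise}) with $\eta=m^{-3/10}$ gives $D_m(B)-D_t(B)=O(m^{13/10})$. Since $13/10<4/3$, these bounds and (\ref{Ilow}) show that $D_m(B)=o(I(B))$. With (\ref{clock}) we obtain, in Case 2,
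$$K_m(B)=\frac{vm^2}2-(1+o(1))\frac{I(B)}\theta.$$

Together with (\ref{reduce}) and (\ref{Ilow}), the two cases prove the upper bound in (\ref{goal}). For the lower bound, take a block $B$ that attains the minimum in Proposition \ref{prop1}. It satisfies $I(B)\leq(\frac34\mu+o(1))m^{4/3}$. So it falls under Case 2, and the last display completes the proof.
\end{proof}

\section{On the possible orders of growth}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{th1} we may replace $\E(H_n)$ by $\Psi(n)$. Part (a) holds because $\Psi(x)/\log x$ tends to the total mass of $\nu$.

By Fubini's theorem,
\begin{equation}\label{tail}
\Psi(x)=\int_1^\infty\overline\nu(y)\frac{x}{y(x+y)}\,\dd y,
\end{equation}
which gives the ``if'' parts of (b) and (c). For the converses, note that for $y\geq1$ and $1\leq y_1<y_2$,
$$\overline\nu(y)\log\Big(1+\frac xy\Big)\leq\Psi(x)\leq\int_1^{y_1}\overline\nu(z)\frac{\dd z}z+\overline\nu(y_2)\log\frac{y_2}{y_1}+x\int_{y_2}^\infty\overline\nu(z)\frac{\dd z}{z^2}.$$
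The left inequality gives the upper bound on $\overline\nu$: take $x=y^2$ in (b) and $x=y$ in (c). In the right inequality take $(y_1,y_2)=(x^\varepsilon,x^2)$ in (b) and $(y_1,y_2)=(\varepsilon x,x/\varepsilon)$ in (c). For $\varepsilon$ small and $x$ large, the upper bound just proved shows that the two integral terms add up to at most $\Psi(x)/2$. This gives the lower bound on $\overline\nu$.

In (d), necessity follows by taking $f=h$. Conversely, let $f$ be given on $[1,\infty[$ and extend it to $[0,1]$ by $f(x)=f(1)x$. Since $f(y)\leq f(x)(1+y/x)$ for all $x,y>0$, its least concave majorant $\hat f$ satisfies $f\leq\hat f\leq2f$. This majorant is linear on $[0,1]$, and its slope tends to $0$ at infinity. Therefore $\hat f(x)=\int(x\wedge y)\varpi(\dd y)$ for a finite measure $\varpi$ on $[1,\infty[$.

Let $\nu$ be the image of $y\,\varpi(\dd y)$ under $y\mapsto(1-\frac1{2y},\frac1{2y},0,\ldots)$. This is a binary dislocation measure with $h\asymp f$. Hence $\Psi(n)\asymp\int_1^nf(x)\dd x/x$.
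\end{proof}

\begin{example}\label{ex1}
The critical beta-splitting tree corresponds to the binary measure with $\nu(s_1\in\dd x)=\dd x/(x(1-x))$ on $[1/2,1[$. Here
$$\lambda(q)=\int_0^1\frac{1-x^{q-1}}{1-x}\,\dd x=\psi(q)-\psi(1)=\log q+O(1),$$
where $\psi$ is the digamma function. So Theorem \ref{th3} applies. Numerically $\theta\approx2.410$, $v\approx0.5126$ and $\lambda''(\theta)\approx-0.2577$. The coefficients of $(\log n)^2$ and $-(\log n)^{4/3}$ are then approximately $0.976$ and $1.61$.
\end{example}

\begin{example}
Suppose that $\overline\nu$ is slowly varying and unbounded. By (\ref{tail}) and Karamata's theorem, $\Psi(x)\sim\int_1^x\overline\nu(y)\dd y/y$, which is slowly varying. So Theorem \ref{th2} applies. Almost surely:
\begin{itemize}
\item if $\overline\nu(x)\sim\log\log x$, then $H_n\sim v^{-1}\log n\,\log\log n$;
\item if $\overline\nu(x)\sim(\log x)^\kappa$ with $\kappa>0$, then $H_n\sim(\log n)^{1+\kappa}/((1+\kappa)v)$;
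\item if $\overline\nu(x)\sim e^{(\log x)^\kappa}$ with $\kappa\in]0,1[$, then $H_n\sim(\log n)^{1-\kappa}e^{(\log n)^\kappa}/(\kappa v)$.
\end{itemize}
\end{example}

\section{Final comments}

Identity (\ref{passage}) also describes the depth of one given leaf. The relevant passage times are then those of the subordinator $\xi$. Its passage time above a level $y$ is asymptotic to $y/\lambda'(1+)$ when $\lambda'(1+)<\infty$. It is $o(y)$ when $\lambda'(1+)=\infty$, which is the situation studied in \cite{CR}. The height does not feel this dichotomy. By Lemma \ref{lem3} there are always lines of descent that avoid the very large jumps, and this is why our theorems need no condition on $\lambda'(1+)$.

The height $H_n$ counts splits. The time at which the last split occurs is a different quantity, whose limit theory is developed in \cite{Ma2}.

We have not treated erosion or loss of mass, and Theorem \ref{th2} leaves aside finite measures. The fluctuations of $H_n$ below the order $(\log n)^{4/3}$ in Theorem \ref{th3} remain to be determined.

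\end{document}
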